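\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conj}{Conjecture}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\kk}{{\Bbbk}}

\begin{document}

\title[An alternating matrix for the parity conjecture]{An alternating matrix for the parity conjecture on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=F/K$ be a graded quotient of length $d$ of a free module of rank $r$ over $\kk[x_1,x_2,x_3]$.
Ramkumar and Sammartano proved that the tangent space $\Hom(K,M)$ to the Quot scheme has dimension congruent to $rd$ modulo $2$.
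We give a one-page proof by linear algebra, which reduces the theorem to the fact that an alternating matrix has even rank.
In characteristic $2$ the argument needs no grading, and it shows that the parity conjecture of Okounkov and Pandharipande holds at every point.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Hilb^d(\AA^n)$ be the Hilbert scheme of subschemes of length $d$ of affine $n$-space over an algebraically closed field $\kk$, and let $T_z$ be its tangent space at a closed point $z$.
For $n=2$, the dimension of $T_z$ is always $2d$ \cite{Fogarty}.
For $n=3$ and $d\geq 4$ it varies with $z$, and Okounkov and Pandharipande predicted that it varies in steps of even size.

\begin{conj}[Okounkov--Pandharipande]\label{ConjOP}
Every $z\in\Hilb^d(\AA^3)$ satisfies $\dim T_z\equiv d \pmod 2$.
\end{conj}

The monomial case is due to Maulik, Nekrasov, Okounkov, and Pandharipande \cite{MNOP}.
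Ramkumar and Sammartano extended it to homogeneous ideals, and further to graded points of Quot schemes.
The tangent space to the Quot scheme at a quotient $M=F/K$ is $\Hom(K,M)$, so the case of ideals is the case $r=1$ of their result.

\begin{thm}[{\cite[Theorem 10]{RS}}]\label{TheoremGraded}
Let $F$ be a graded free module of rank $r$ over $S=\kk[x_1,x_2,x_3]$, and let $K\subseteq F$ be a graded submodule such that $M=F/K$ has finite length $d$.
Then, in every characteristic,
$$\dim_\kk\Hom_S(K,M)\equiv rd \pmod 2.$$
\end{thm}

Some hypothesis is necessary.
Giovenzana, Giovenzana, Graffeo, and Lella found counterexamples to Conjecture \ref{ConjOP} and to its analogue for Quot schemes in every characteristic other than $2$, and they left characteristic $2$ as an open problem \cite{GGGL,GGGL2}.

The proof of Theorem \ref{TheoremGraded} in \cite{RS} degenerates $K$ to a monomial submodule.
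It controls the resulting change in the Ext modules by a spectral sequence and by duality, and then appeals to \cite{MNOP}.
A shorter route, and the one closest to ours, appears in recent work of Sheshmani \cite[Proposition 11.24]{Sheshmani}, for certain weighted homogeneous ideals over $\mathbb{C}$.
It starts from the theorem that $\Hilb^d(\AA^3)$ is, as a scheme, the critical locus of a function on the noncommutative Hilbert scheme (see \cite{BBS}, and \cite{BR} for Quot schemes).
When this function has odd weight for a torus fixing $z$, its Hessian matches distinct weight spaces in pairs, and so has even rank.

The purpose of this paper is to prove Theorem \ref{TheoremGraded} directly from the definition of $\Hom_S(K,M)$.
A dimension count reduces the problem to three linear equations in three endomorphisms of $M$.
After a twist by the sign operator of the grading, the matrix of these equations is alternating.
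The only result we quote is that such a matrix has even rank.
In particular, we use neither Ext modules nor the monomial case, and we need no moduli space, critical locus, or weight decomposition of a Hessian.
Remark \ref{RemarkHessian} explains how our matrix is related to the Hessian.

The argument also covers the more general gradings considered in \cite{RS}, see Remark \ref{RemarkGradings}.
Moreover, in characteristic $2$ the identity can serve as the sign operator, so the same proof solves the problem left open in \cite{GGGL,GGGL2}.

\begin{thm}\label{TheoremCharTwo}
Assume that $\kk$ has characteristic $2$, and let $\mathcal{F}$ be a vector bundle of rank $r$ on a smooth threefold $X$.
Then $\dim T_z\equiv rd \pmod 2$ for every closed point $z\in\Quot^d_X(\mathcal{F})$.
In particular, Conjecture \ref{ConjOP} is true in characteristic $2$.
\end{thm}

\section*{Proof of the main result}

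Let $F$ be a free module of rank $r$ over $S=\kk[x_1,x_2,x_3]$, and let $M=F/K$ be a quotient with $\dim_\kk M=d$, not necessarily graded.
Put $E=\End_\kk(M)$, let $X_i\in E$ be multiplication by $x_i$, and define
$$
Z=\big\{(A_1,A_2,A_3)\in E^3 \,\mid\, [X_i,A_j]=[X_j,A_i] \text{ for all } i,j\big\}.
$$

We start with a dimension count.
It is the first-order form of the well-known description of Quot schemes by commuting matrices, see e.g.\ \cite{JS}, but it is quicker to prove it from scratch.

\begin{lemma}\label{LemmaCount}
We have $\dim_\kk\Hom_S(K,M)+d^2=\dim_\kk Z+rd$.
\end{lemma}

\begin{proof}
We show that both sides equal the dimension of the space $W$ of $\kk$-linear maps $\varphi\colon F\to M$ whose restriction to $K$ is $S$-linear.
Restriction $W\to\Hom_S(K,M)$ is surjective with kernel $\Hom_\kk(F/K,M)=E$, which gives the left side.

Let $\pi\colon F\to M$ be the projection.
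A $\kk$-linear map $\varphi$ lies in $W$ if and only if each map $f\mapsto\varphi(x_if)-X_i\varphi(f)$ vanishes on $K$, that is, if and only if there are $A_1,A_2,A_3\in E$, necessarily unique, such that
\begin{equation}\label{EqDefect}
\varphi(x_if)=X_i\varphi(f)+A_i\pi(f)\qquad\text{for all } f\in F \text{ and all } i.
\end{equation}
In this case $\varphi(x_ix_jf)=X_iX_j\varphi(f)+(X_iA_j+A_iX_j)\pi(f)$.
Hence $X_iA_j+A_iX_j$ is symmetric in $i$ and $j$, which is the condition defining $Z$.
We obtain a linear map $W\to Z$ whose kernel is $\Hom_S(F,M)$, of dimension $rd$.

This map is surjective.
Indeed, for $(A_1,A_2,A_3)\in Z$ the operators
$\left(\begin{smallmatrix}X_i&A_i\\0&X_i\end{smallmatrix}\right)$
commute, so they make $M\oplus M$ an $S$-module, and the second projection onto $M$ is $S$-linear.
As $F$ is free, $\pi$ lifts to an $S$-linear map $(\varphi,\pi)\colon F\to M\oplus M$, and then $\varphi$ satisfies \eqref{EqDefect}.
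\end{proof}

A square matrix is \emph{alternating} if it is skew-symmetric with zero diagonal.
Over any field, an alternating matrix has even rank \cite[Chapter XV, \S 8]{Lang}.
We can now prove the main result.

\begin{thm}\label{TheoremSign}
Suppose that some $\sigma\in E$ satisfies $\sigma^2=1$ and $X_i\sigma=-\sigma X_i$ for $i=1,2,3$.
Then $\dim_\kk\Hom_S(K,M)\equiv rd\pmod 2$.
\end{thm}

\begin{proof}
Consider the bilinear forms $p_i(A,B)=\tr\big([X_i,A]\,\sigma B\sigma\big)$ on $E$.
They are symmetric, since
\begin{equation}\label{EqSymmetric}
p_i(A,B)=\tr(X_iA\sigma B\sigma)-\tr(X_i\sigma B\sigma A)
=\tr(X_iA\sigma B\sigma)+\tr(X_iB\sigma A\sigma).
\end{equation}
Fix a basis of $E$ and the dual basis of $E^\vee$, and let $P_i$ be the symmetric matrix of the map $E\to E^\vee$, $A\mapsto p_i(A,-)$.
The trace pairing is nondegenerate and $\sigma$ is invertible, so the equation $[X_i,A_j]=[X_j,A_i]$ is equivalent to $p_i(A_j,-)=p_j(A_i,-)$.
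Thus $Z$ is the kernel of the $3d^2\times 3d^2$ matrix
$$
\Omega=\begin{pmatrix}
0&-P_3&P_2\\
P_3&0&-P_1\\
-P_2&P_1&0
\end{pmatrix}.
$$
This matrix is alternating.
Therefore $\dim_\kk Z\equiv 3d^2\equiv d^2\pmod 2$, and Lemma \ref{LemmaCount} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremGraded}]
Apply Theorem \ref{TheoremSign}, with $\sigma$ acting on $M$ as $(-1)^j$ in degree $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremCharTwo}]
For the trivial bundle on $\AA^3$, apply Theorem \ref{TheoremSign} with $\sigma=1$.
In general, let $z$ parametrize $\mathcal{M}=\mathcal{F}/\mathcal{K}$.
Then $T_z=\bigoplus_q\Hom(\mathcal{K}_q,\mathcal{M}_q)$, where $q$ runs over the support of $\mathcal{M}$.
Each summand is unchanged by completion, and $\widehat{\mathcal{O}}_{X,q}\cong\kk[[x_1,x_2,x_3]]$.
So the summand at $q$ is isomorphic to $\Hom_S(K,M)$ for a quotient $M=S^r/K$ supported at the origin and of the same length as $\mathcal{M}_q$.
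Adding the congruences for these quotients proves the theorem.
\end{proof}

\begin{remark}\label{RemarkGradings}
Theorem \ref{TheoremGraded} holds for a grading by any abelian group $G$ such that the variables are homogeneous and $\delta=\deg x_1+\deg x_2+\deg x_3\notin 2G$.
For torsion-free $G$, this is \cite[Remark 11]{RS}.

To see this, note that $G/2G$ is a vector space over $\mathbb{F}_2$, so there is a homomorphism $\chi\colon G\to\{\pm1\}$ with $\chi(\delta)=-1$.
Let $\sigma$ act on $M$ as $\chi(g)$ in degree $g$.
Up to renumbering, the signs $\chi(\deg x_i)$ are $(-1,-1,-1)$ or $(1,1,-1)$.
In the first case Theorem \ref{TheoremSign} applies.
In the second case $\sigma$ commutes with $X_1,X_2$ and anticommutes with $X_3$, so the computation \eqref{EqSymmetric} shows that $P_1,P_2$ are skew-symmetric and $P_3$ is symmetric.
Negating the last block row of $\Omega$ makes it alternating without changing its kernel $Z$, and we conclude as before.

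For instance, taking $G=\mathbb{Z}/2$ shows that Conjecture \ref{ConjOP} holds for every finite subscheme of $\AA^3_{\mathbb{C}}$ that is symmetric about the origin or about a coordinate plane.
\end{remark}

\begin{remark}\label{RemarkHessian}
The function in the critical locus description of \cite{BBS,BR} is induced by the function $\tr(Y_1[Y_2,Y_3])$ on $E^3$.
Its Hessian at $(X_1,X_2,X_3)$ is the symmetric form
$$
H(A,B)=\sum\tr\big(([X_i,A_j]-[X_j,A_i])B_k\big),\qquad A,B\in E^3,
$$
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.
The kernel of $H$ is $Z$, so for $r=1$ and $\kk=\mathbb{C}$ Lemma \ref{LemmaCount} agrees with the formula for the Hessian rank in \cite[Proposition 3.1]{Jiang}.
The matrix $\Omega$ represents the twisted form $H(A,\sigma B\sigma)$, which has the same kernel but is alternating.
The general idea of deducing a parity statement from a skew-symmetric matrix is classical, see for example Mumford's work on theta characteristics \cite{Mumford}.
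\end{remark}

\begin{example}
Consider the ideal
$$I=\big((x_1)+(x_2,x_3)^2\big)^2+(x_2^3-x_1x_3)$$
of colength $12$.
Over $\mathbb{C}$, its tangent space has dimension $45$ \cite{GGGL}.
For the weights $(2,1,1)$, the component of $I$ of degree $3$ is spanned by the binomial.
Hence a sign change $x_i\mapsto\varepsilon_ix_i$ preserves $I$ only if $\varepsilon_1\varepsilon_2\varepsilon_3=1$, whereas Remark \ref{RemarkGradings} requires $\varepsilon_1\varepsilon_2\varepsilon_3=-1$.
The two conditions coincide in characteristic $2$, where the tangent space has even dimension by Theorem \ref{TheoremCharTwo}.
This explains the observation, made by computer in \cite{GGGL}, that $I$ is no longer a counterexample in that characteristic.
\end{example}

\end{document}
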